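\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Eigenvalue Gaps and Geometric Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adinkras are examples of signed graphs with exactly two eigenvalues, and it is an open problem to describe all such signed graphs. We prove the analogue for them of the Sims--Neumaier theorem on strongly regular graphs. If the eigenvalues are $-m$ and $\theta\ge Km^5$, where $K$ is an absolute constant, then the signed graph comes from a unique signed point-line geometry with $m$ lines through each point. In fact the same holds for every signed graph whose smallest eigenvalue $-m$ is its only eigenvalue below $Km^5$, with no regularity assumption. The exponent $5$ cannot be lowered below $4$. The main tool is a dimension-free structure theorem for almost associative products on Hilbert spaces.
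\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected graph with exactly two distinct adjacency eigenvalues is complete. Once edges may carry signs, there are many more examples. They come from regular two-graphs, weighing matrices and root systems, and they include the signed hypercube in Huang's proof of the Sensitivity Conjecture \cite{Huang}. Iga, Klivans, Kostiuk and Yuen \cite{IKKY} showed that every Adinkra has two eigenvalues, and used this to study its critical group; see also \cite{Yuen}. The problem of characterizing all signed graphs with two eigenvalues is posed in \cite{BCKW}. There are answers for small degree \cite{MS,GF,HTW}, and root systems govern the case where the smallest eigenvalue is $-2$ \cite{CGSS}.

As \cite{IKKY} emphasizes, these objects are signed counterparts of strongly regular graphs. The central structure theorem for the latter is due to Sims and Neumaier \cite{Neumaier}. A primitive strongly regular graph with smallest eigenvalue $-m$, whose second eigenvalue $\theta$ is large in terms of $m$, is the collinearity graph of a point-line geometry with $m$ lines through each point. Neumaier's inequalities give a threshold for $\theta$ of order $m^6$, and the improved claw bound of Koolen, Lv, Markowsky and Park \cite{KLMP} gives order $m^5$. These arguments count common neighbors. In a signed graph the spectrum only controls the difference between the numbers of positive and negative walks, and two nonadjacent vertices may even share all of their neighbors.

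There is also a structure theory for arbitrary signed graphs with bounded smallest eigenvalue. It was begun by Hoffman \cite{Hoffman} and developed in \cite{GMST,CKLY1,CKLY2}. It relies on Ramsey's theorem, and for general $m$ it describes a signed graph only up to an error of bounded degree.

In this paper we prove a Sims--Neumaier theorem for signed graphs, and find that regularity is irrelevant to it. \emph{If the smallest eigenvalue of a signed adjacency matrix $A$ is $-m<0$, and every other eigenvalue is at least $Km^5$, then $m$ is an integer and $A+mI=B^TB$ for an essentially unique $\{0,\pm1\}$-matrix $B$.} Here $K$ is an absolute constant. This gives, for each value of the smallest eigenvalue, a geometric description of all signed graphs with two eigenvalues, apart from those of bounded degree. The threshold has the same order as the one just quoted for strongly regular graphs. We show by example that it must be at least of order $m^4$. The $E_8$ and Leech lattices give exceptions belonging to a series of parameters that grows like $m^5$.

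The proof turns the identity $t^3=t$, satisfied by the entries of $A$, into a ternary product on a Hilbert space. The gap makes this product almost associative, and the lines of the geometry appear as the short solutions of $[y,y,y]=y$.

Several ingredients have a history. Entrywise powers of Gram matrices are used in \cite{DGS} and, closer to our setting, in \cite{Balla,JMTZ}. Products on eigenspaces are familiar as Norton algebras \cite{CGS}. The subtraction of large cliques is Hoffman's idea. Exact algebras of a similar kind describe orthonormal bases \cite{CPV}, and Kitaev \cite{Kitaev} proved a related dimension-free stability theorem for almost idempotent quantum channels, which we do not use. Our argument instead combines error reduction by majority vote, in the spirit of von Neumann \cite{vN}, with the quantum de Finetti theorem.

Section~\ref{sec:geom} defines geometric signed graphs, builds examples from Adinkras, and states the main theorem. Section~\ref{sec:prod} treats almost associative products and does not involve graphs. The main theorem is proved in Section~\ref{sec:gap}. In Section~\ref{sec:two} we apply it to signed graphs with two eigenvalues and examine the exponent. Section~\ref{sec:further} records what remains open.

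\section{Geometric Signed Graphs}
\label{sec:geom}

We identify a finite signed graph on $n$ vertices with its adjacency matrix $A$, a symmetric $n\times n$ matrix with zero diagonal and entries in $\{0,\pm1\}$. We always assume that there is an edge, and write $-m$ for the smallest eigenvalue. By interlacing, $m$ is a real number with $m\ge1$. The matrix
\[G=A+mI\]
is positive semidefinite and singular.

\begin{definition}
A signed graph is \emph{geometric} if $G=B^TB$ for a matrix $B$ with entries in $\{0,\pm1\}$ and no zero row. We call $B$ a \emph{signed incidence matrix}, and the supports of its rows \emph{lines}.
\end{definition}

In this case every vertex is on exactly $m$ lines, so $m$ is an integer. When $m=2$ the columns of $B$ are roots of type $D$, and we recover signed line graphs.

\begin{example}\label{ex:cube}
Let $0<m<N$ be integers. The adjacency matrix of an $N$-cube Adinkra has square $NI$ \cite{IKKY}. Take its columns indexed by the vertices of weight $m$, and let $B$ and $B'$ be the blocks in the rows of weight $m-1$ and $m+1$. Then $B^TB+B'^TB'=NI$ and $BB'^T=0$, so $(B^TB)^2=NB^TB$. Two vertices of weight $m$ have at most one common neighbor of weight $m-1$. Hence $B^TB-mI$ is a geometric signed graph with eigenvalues $N-m$ and $-m$.
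\end{example}

\begin{example}\label{ex:had}
Take a family of $m$-subsets of a finite set, any two sharing at most one element, with each element in exactly $t\ge2$ of them. If there is a Hadamard matrix of order $m$, replace each subset by $m$ columns that carry this matrix in the rows of that subset. The resulting matrix satisfies $BB^T=tmI$, and $B^TB-mI$ is a geometric signed graph with eigenvalues $(t-1)m$ and $-m$.
\end{example}

Our main result is the following.

\begin{theorem}[The Gap Theorem]\label{thm:gap}
There is an absolute constant $K$ with the following property. If a signed graph has smallest eigenvalue $-m$, and every eigenvalue different from $-m$ is at least $Km^5$, then it is geometric. Its signed incidence matrix is unique up to permuting and negating rows.
\end{theorem}

Throughout, constants implied by $O(\cdot)$ are absolute. Errors in linear maps are measured in operator norm. Inner products are conjugate-linear in the first variable, $y^*$ is the functional $\ip{y}{\cdot}$, and $\preceq$ is the positive semidefinite order.

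\section{Almost Associative Products}
\label{sec:prod}

Let $H\ne0$ be a finite-dimensional complex Hilbert space. For a linear map $\mu\colon H^{\ot3}\to H$ we write
\[[a,b,c]=\mu(a\ot b\ot c),\qquad \Delta=\mu^*,\qquad \mu_5=\mu(\mu\ot1\ot1).\]

\begin{definition}
The map $\mu$ is an \emph{$\eps$-product} if it is symmetric in its three arguments, $\|\mu\|\le1$, $\|\mu\Delta-I\|\le\eps$, and $\|\mu_5\pi-\mu_5\|\le\eps$ for every permutation $\pi$ of the five tensor factors. An \emph{atom} is a vector $y$ with $[y,y,y]=y$ and $0<|y|\le1.1$.
\end{definition}

For instance, coordinatewise multiplication on $\cc^d$ is a $0$-product, and its atoms are the standard basis vectors and their negatives. Every atom has $|y|\ge1$, because $|y|\le|y|^3$. This section proves that there are always enough atoms, however large $\dim H$ may be.

\begin{theorem}[The Atom Theorem]\label{thm:atom}
Let $\mu$ be an $\eps$-product, with $\eps>0$ below a suitable absolute constant. Then there are finitely many atoms $\pm y_1,\dots,\pm y_v$, they satisfy $\ip{y_a}{y_b}=\delta_{ab}+O(\eps)$, and
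\[\tfrac12I\preceq\sum_a y_ay_a^*\preceq2I,\qquad \sum_a y_a^{\ot3}(y_a^{\ot3})^*\preceq2I.\]
\end{theorem}

We will often use \emph{rebracketing}: for fixed odd $j$, any two maps $H^{\ot j}\to H$ built from $\mu$ and permutations differ by at most a constant times $\eps$, the constant depending only on $j$. Indeed, permuting the five arguments of a subexpression $[[a,b,c],d,e]$ changes the map by at most $\eps$, since all other pieces are contractions. These moves and the symmetry of $\mu$ let us shift all brackets to the left and then transpose consecutive arguments. Taking adjoints gives the same statement for maps built from $\Delta$.

\subsection{Approximate atoms}

In the next two lemmas, $\eps\le\eta$ and $\eta$ is below a suitable absolute constant.

\begin{lemma}\label{lem:local}
Suppose that $0.9\le|y|\le1.1$ and $|[y,y,y]-y|\le\eta$. Then
\[|y|=1+O(\eta),\qquad \Delta y=y^{\ot3}+O(\eta),\qquad \mu(y\ot\cdot\,)=y(y\ot y)^*+O(\eta).\]
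\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\eta)$, and put $M=[y,y,\cdot\,]$. Then $My\approx y$, and $M^2\approx M$ by rebracketing. If $z\perp y$, the symmetrization of $y\ot y\ot z$ has norm $|y|^2|z|/\sqrt3$, so $|Mz|\le0.7|z|$.

Let $P$ be the projection onto $y^\perp$, and let $M_0=PMP$. Then $PM\approx M_0$ and $M_0^2\approx M_0$. Since $\|M_0\|\le0.7$, this forces $M_0\approx0$. Thus
\[M\approx yd^*,\qquad\text{where } d=M^*y/|y|^2.\]
Here $\ip dy\approx1$ and $0.9\le|d|\le1.1$.

Rebracketing gives $\mu M^{\ot3}\approx M^3\mu\approx M\mu$, so $d^{\ot3}\approx\Delta d$. It follows that $|d|\approx1$ and $[d,d,d]\approx d$. Similarly,
\[\mu(y\ot\cdot\,)\approx\mu(M^2y\ot\cdot\,)\approx\mu(y\ot\cdot\,)(M\ot M)\approx y(d\ot d)^*.\]
In particular $[d,d,y]\approx y$. The first part of the proof, applied to $d$, shows that $[d,d,y]$ is approximately a multiple of $d$. As $\ip dy\approx1\approx|d|^2$, we get $y\approx d$, and all three claims follow.
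\end{proof}

\begin{lemma}\label{lem:newton}
Let $y$ be as in Lemma~\ref{lem:local}, and put $g(e)=[e,e,e]-e$. The closed ball of radius $1/100$ about $y$ contains exactly one atom, and $|e-e'|\le2|g(e)-g(e')|$ for all $e,e'$ in this ball.
\end{lemma}

\begin{proof}
On the ball, the derivative $3[e,e,\cdot\,]-I$ of $g$ is within $1/10$ of $J=3yy^*/|y|^2-I$. Also $\|J^{-1}\|\le1$. So $e\mapsto e-J^{-1}g(e)$ is $\frac1{10}$-Lipschitz, which gives the inequality. This map moves $y$ by at most $\eta$, so it preserves the ball and has a unique fixed point there.
\end{proof}

\subsection{Existence of an atom}

\begin{proposition}\label{prop:exist}
For every $\eta>0$ there is an $\eps>0$, independent of $H$, such that every $\eps$-product has a unit vector $y$ with $|\Delta y-y^{\ot3}|\le\eta$.
\end{proposition}

In this subsection, $o(1)$ denotes a quantity bounded by a function of $\eps$ alone that tends to $0$ with $\eps$, and $\approx$ means equality up to $o(1)$. Subscripts on an operator name the tensor factors on which it acts. Let $S$ be the swap on $H\ot H$, and define
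\[Z=(\mu\ot1)(1\ot\Delta)\colon H\ot H\to H\ot H.\]
One may think of $\Delta$ as making three copies of a label. The next lemma says that $Z$ tests whether two labels are equal.

\begin{lemma}\label{lem:E}
There is an operator $E\approx Z$ with $0\preceq E\preceq I$ and $SE=ES=E$, such that:
\begin{enumerate}
\item $E^2\approx E$;
\item $E_{12}\Delta\approx\Delta$;
\item $E_{1i}(1\ot\Delta)\approx(1\ot\Delta)E$ for $i=2,3,4$;
\item the six products of two distinct operators among $E_{12},E_{13},E_{23}$ agree up to $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rebracketing,
\[Z^2=(\mu_5\ot1)\bigl(1\ot(1\ot1\ot\Delta)\Delta\bigr)\approx(\mu\ot1)(1\ot\mu\Delta\ot1\ot1)(1\ot\Delta)\approx Z.\]
Let $u$ be a unit vector. Since $Z$ and $\Delta$ are contractions, both $|Z^*Zu-Zu|^2$ and $|(\Delta\ot1)Zu-(1\ot\Delta)Zu|^2$ are at most
\[2|Zu|^2-2\operatorname{Re}\ip{Zu}{Z^2u}=o(1).\]
The first bound gives $Z\approx Z^*Z\approx Z^*$. In the second, one tensor is symmetric in factors $1,2,3$ and the other in factors $2,3,4$. Hence both are approximately invariant under all permutations. Now $(\Delta\ot1)SZu$ is a permutation of $(1\ot\Delta)Zu$, so $(\Delta\ot1)SZ\approx(\Delta\ot1)Z$. Applying $\mu\ot1$ gives $SZ\approx Z$. We may therefore take $E=\frac14(I+S)Z^*Z(I+S)$, and (1) holds.

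For (2), we have
\[Z_{12}\Delta=(\mu\ot1\ot1)(1\ot\Delta\ot1)\Delta\approx(\mu\Delta\ot1\ot1)\Delta\approx\Delta.\]
For (3), both $Z_{12}(1\ot\Delta)$ and $(1\ot\Delta)Z$ make five copies of the second factor and multiply two of them into the first. They agree by rebracketing, and the cases $i=3,4$ follow from the symmetry of $\Delta$.

Likewise, $Z_{13}Z_{23}$ and $Z_{23}Z_{13}$ both make five copies of the third factor and multiply two of them into each other factor. So $E_{12},E_{13},E_{23}$ approximately commute. Finally,
\[E_{12}E_{23}=E_{12}S_{12}E_{23}=E_{12}E_{13}S_{12}\approx E_{13}E_{12}S_{12}=E_{13}E_{12},\]
and (4) follows by permuting the indices.
\end{proof}

We use the quantum de Finetti theorem in the following form \cite{CKMR}. Fix $H$, and let $\omega_N$ be a permutation-invariant density operator on $H^{\ot N}$ for each large $N$. Then the distance from the partial trace of $\omega_N$ onto two factors to the convex hull of $\{\rho\ot\rho:\rho\text{ a density operator on }H\}$ tends to $0$ as $N\to\infty$.

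\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $N\ge4$ let $a_N\in[0,1]$ be the largest eigenvalue of
\[W_N=\binom N2^{-1}\sum_{i<j}E_{ij}\]
on $H^{\ot N}$. Let $\omega$ be the state given by the normalized projection onto the top eigenspace. It is permutation-invariant, so $\omega(E_{12})=a_N$ and
\begin{equation}\label{eq:ind}
a_N^2=\omega(W_NE_{12})=\omega(E_{12}E_{34})+O(1/N).
\end{equation}
By Lemma~\ref{lem:E}, the operator $D=(I-E_{12})(I-E_{13})(I-E_{23})$ satisfies $D\approx D^*D\succeq0$. Expanding $D$ gives
\begin{equation}\label{eq:three}
1-3a_N+2\operatorname{Re}\omega(E_{12}E_{13})\ge-o(1).
\end{equation}

Next we take a vote: if factors $1$ and $2$ agree, we overwrite the first three factors with copies of the first. Precisely, let $\tilde\Delta=\Delta(\mu\Delta)^{-1/2}$, an isometry with $\tilde\Delta\approx\Delta$. For an operator $T$ on $H^{\ot N}$, form $(\tilde\Delta\ot1)^*T(\tilde\Delta\ot1)$ on $H\ot H^{\ot(N-3)}$. Let $T'$ be this operator acting on factors $1,4,\dots,N$ of $H^{\ot N}$, and set
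\[\Lambda(T)=E_{12}^{1/2}\,T'E_{12}^{1/2}+(I-E_{12})^{1/2}\,T(I-E_{12})^{1/2}.\]
The map $\Lambda$ preserves positivity and fixes $I$. Hence $\Lambda(W_N)\preceq a_NI$, and $\omega(\Lambda(W_N)-W_N)\le0$.

We evaluate this term by term. If $i,j\ge4$, then $\Lambda(E_{ij})=E_{ij}$ exactly. If $i\le3<j$, then $(E_{ij})'\approx E_{1j}$ by Lemma~\ref{lem:E}(3), and therefore
\[\Lambda(E_{ij})-E_{ij}\approx E_{12}(E_{1j}-E_{ij}).\]
This is $o(1)$ for $i=1,2$. The three terms with $i,j\le3$ are bounded. Dividing the sum by $N-3$, we obtain
\[\operatorname{Re}\omega(E_{12}E_{14})\le\omega(E_{12}E_{34})+o(1)+O(1/N).\]
Together with \eqref{eq:ind} and \eqref{eq:three}, this says that
\begin{equation}\label{eq:forbid}
(1-a_N)(2a_N-1)\le o(1)+O(1/N),
\end{equation}
where the $o(1)$ does not depend on $N$.

Fix $0<\delta<1/10$. By \eqref{eq:forbid} there is an odd $N_0>2/\delta$, depending only on $\delta$, such that for small $\eps$ no $a_N$ with $N\ge N_0$ lies in $[1-2\delta,1-\delta]$. Apply $\Delta$ repeatedly to a unit vector to get a vector in $H^{\ot N_0}$. By rebracketing and Lemma~\ref{lem:E}(2), it is almost fixed by every $E_{ij}$. So $a_{N_0}>1-\delta$ if $\eps$ is small enough in terms of $\delta$. Since $E\succeq0$, we also have
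\[a_{N+1}\ge\frac{N-1}{N+1}\,a_N\ge a_N-\delta\qquad(N\ge N_0).\]
The sequence cannot jump over the forbidden interval, so $a_N>1-\delta$ for all $N\ge N_0$.

Let $N\to\infty$. The de Finetti theorem and compactness give a density operator $\rho$ with $\tr\bigl(E(\rho\ot\rho)\bigr)\ge1-\delta$. So there are unit vectors $y,z$ with $\ip{y\ot z}{E(y\ot z)}\ge1-\delta$. As $E\preceq\frac12(I+S)$, we have $|\ip yz|^2\ge1-2\delta$. Consequently
\[|(y^*\ot1\ot1)\Delta y|^2=\ip{y\ot y}{Z(y\ot y)}\ge1-O(\sqrt\delta)-o(1).\]
The tensor $\Delta y$ is symmetric and has norm at most $1$. It is therefore within $O(\delta^{1/4})+o(1)$ of $\lambda y^{\ot3}$ for some $\lambda$ with $|\lambda|=1$. Multiplying $y$ by a square root of $\lambda$ makes $\lambda=1$. It remains to choose first $\delta$ and then $\eps$ small.
\end{proof}

\subsection{Proof of the Atom Theorem}

If $y,y'$ are atoms, Lemma~\ref{lem:local} gives
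\[\ip y{y'}=\ip{\Delta y}{y'^{\ot3}}=\ip y{y'}^3+O(\eps).\]
So $\ip y{y'}$ is within $O(\eps)$ of $0$ or $\pm1$. In the latter case $y'=\pm y$ by Lemma~\ref{lem:newton}. The atoms are thus bounded and separated, hence finite in number, and $\ip{y_a}{y_b}=\delta_{ab}+O(\eps)$.

Let $\Gamma$ and $\Gamma_3$ be the Gram matrices of the $y_a$ and of the $y_a^{\ot3}$. Since $\mu$ is a contraction, $\Gamma\preceq\Gamma_3$. Off the diagonal, the entries of $\Gamma_3$ are bounded by $O(\eps)|\Gamma_{ab}|^2$. By Schur's inequality for entrywise products, the matrix $(|\Gamma_{ab}|^2)$ has norm at most $\|\Gamma\|\max_a\Gamma_{aa}$. Therefore
\[\|\Gamma\|\le\|\Gamma_3\|\le1+O(\eps)+O(\eps)\|\Gamma\|,\]
and both norms are at most $1+O(\eps)$. This proves the two upper bounds.

For the lower bound put $F=\sum_ay_ay_a^*$. We show that the subspace where $F$ is small is almost preserved by $\Delta$. If it were nonzero, it would then produce a new atom.

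Fix a unit vector $z$, and put
\[T_a=(y_a^*\ot1\ot1)\Delta,\qquad L_a=T_a-(y_a\ot y_a)y_a^*,\qquad M_a=[y_a,y_a,\cdot\,].\]
Then $\|L_a\|=O(\eps)$ by Lemma~\ref{lem:local}. Also $M_a^*=(y_a^*\ot1)T_a$ and $y_a^*M_a^*=y_a^*$.

The tensors $(\Delta\ot1\ot1)\Delta z$ and $(1\ot1\ot\Delta)\Delta z$ differ by at most $\eps$. Contracting their first three factors with $y_a^{\ot3}$ gives $T_az$ and $T_aM_a^*z$, whose difference equals $L_az-L_aM_a^*z$. By the upper bounds,
\[\sum_a|L_az-L_aM_a^*z|^2=O(\eps^2),\qquad \sum_a|M_a^*z|^2\le2\sum_a|T_az|^2=O(1).\]
Hence $\sum_a|L_az|^2=O(\eps^2)$. Writing $F_i$ for $F$ acting on the $i$th factor, we deduce that
\begin{align*}
\ip{\Delta z}{F_1\Delta z}&=\sum_a|T_az|^2=\ip z{Fz}+O(\eps),\\
\ip{\Delta z}{F_1F_2\Delta z}&\ge\sum_a|M_a^*z|^2=\ip z{Fz}+O(\eps).
\end{align*}
Since $2F_1F_2\preceq F_1^2+F_2^2$ and $\Delta z$ is symmetric, it follows that $\ip{\Delta z}{(F_1-F_1^2)\Delta z}\le O(\eps)$.

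The spectrum of $F$ lies in $[0,1+c\eps]$ for an absolute constant $c$. On this interval,
\[|\mathbf 1_{t>\sqrt\eps}-t|\le\sqrt\eps+(t-t^2+2c\eps)/\sqrt\eps.\]
Let $\Pi$ be the spectral projection of $F$ for $[0,\sqrt\eps]$. Applying the last inequality to $F_1$ gives
\begin{equation}\label{eq:leak}
\ip{\Delta z}{(I-\Pi)_1\Delta z}=\ip z{Fz}+O(\sqrt\eps).
\end{equation}

Suppose that $H'=\Pi H$ is nonzero. By \eqref{eq:leak} and symmetry, $\Delta$ maps each unit vector of $H'$ to within $O(\eps^{1/4})$ of $H'^{\ot3}$. So the restriction of $\Pi\mu$ to $H'^{\ot3}$ is an $O(\eps^{1/4})$-product on $H'$. Proposition~\ref{prop:exist} yields a unit vector $y\in H'$ with $\Delta y=y^{\ot3}+o(1)$, and hence $[y,y,y]=y+o(1)$. By Lemma~\ref{lem:newton}, $y$ is within $o(1)$ of an atom of $\mu$. Then $\ip y{Fy}\ge1-o(1)$, contradicting $y\in H'$.

Thus $\Pi=0$, and \eqref{eq:leak} says that $\ip z{Fz}=1+O(\sqrt\eps)$ for every unit vector $z$. \qed

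\section{The Gap Theorem}
\label{sec:gap}

Fix a signed graph as in Theorem~\ref{thm:gap}. Put
\[r=Km^5,\qquad \eps=K^{-1/2}=(m^5/r)^{1/2}.\]
We take $K$ large, so that $\eps$ is as small as needed.

\subsection{The product of a signed graph}

Write $G$ as the Gram matrix of vectors $x_1,\dots,x_n$ spanning a real Euclidean space, and let $H$ be the complexification of that space. For odd $j$ define $X_j\colon\cc^n\to H^{\ot j}$ by $X_j\alpha=\sum_l\alpha(l)x_l^{\ot j}$, and put $X=X_1$. We write $\|\cdot\|$ for the norm on $\cc^n$. As the off-diagonal entries of $G$ lie in $\{0,\pm1\}$,
\begin{equation}\label{eq:power}
|X_j\alpha|^2=|X\alpha|^2+(m^j-m)\|\alpha\|^2.
\end{equation}
For $z\in H$ let $\varphi_z=X^*z$, so that $\varphi_z(l)=\ip{x_l}z$. The nonzero eigenvalues of $G$ are at least $r$. Therefore
\begin{equation}\label{eq:gap}
\|\varphi_z\|^2\ge r|z|^2,\qquad\text{and}\qquad z=X\alpha\ \text{ for some $\alpha$ with }\ \|\alpha\|^2\le|z|^2/r.
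\end{equation}

Define $\mu$ by $\mu X_3\alpha=X\alpha$, and $\mu=0$ on the orthogonal complement of the image of $X_3$. By \eqref{eq:power} this is a well-defined contraction. It is symmetric, it commutes with complex conjugation, and $[x_l,x_l,x_l]=x_l$.

\begin{lemma}\label{lem:mu}
The map $\mu$ is a $2\eps$-product, and $\|\mu\Delta-I\|\le m^3/r$. The map $Y=X_3-\Delta X$ satisfies $\|Y\|^2\le m^3$.
\end{lemma}

\begin{proof}
Let $z=X\alpha$ be a unit vector, with $\alpha$ as in \eqref{eq:gap}. Then $\ip{\Delta z}{X_3\alpha}=1$ and $|X_3\alpha|^2\le1+m^3/r$, which gives the bound on $\mu\Delta$. Likewise $\ip{\mu_5^*z}{X_5\alpha}=1$ and $|X_5\alpha|^2\le1+\eps^2$. Since $|\mu_5^*z|\le1$, the tensor $\mu_5^*z$ is within $\eps$ of the symmetric tensor $X_5\alpha$. So $\mu$ is a $2\eps$-product. Finally, for every $\alpha$,
\[|Y\alpha|^2=|X_3\alpha|^2-2|X\alpha|^2+|\Delta X\alpha|^2\le|X_3\alpha|^2-|X\alpha|^2\le m^3\|\alpha\|^2.\qedhere\]
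\end{proof}

\subsection{From atoms to lines}

Let $y_1,\dots,y_v$ be as in Theorem~\ref{thm:atom}, and put $\varphi_a=\varphi_{y_a}$. Round each entry of $\varphi_a$ to a nearest element of $\{0,\pm1\}$ to get a vector $b_a$. Let $B$ be the matrix with rows $b_a$. Anticipating the result, we call the support $C_a$ of $b_a$ a line.

\begin{lemma}\label{lem:round}
Each $y_a$ is real, $\|\varphi_a^3-\varphi_a\|$ and $\|\varphi_a-b_a\|$ are $O(m^{3/2})$, and $|C_a|\ge r/2$. Each vertex is on at most $8m$ lines. For all $\gamma\in\re^n$,
\begin{equation}\label{eq:span}
|X\gamma|^2=O\bigl(\|B\gamma\|^2+m^4\|\gamma\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\varphi_a^3-\varphi_a=Y^*y_a^{\ot3}$. Every $t\in\cc$ is within $4|t^3-t|$ of $\{0,\pm1\}$. This gives the two norm bounds, and \eqref{eq:gap} then gives $|C_a|=\|b_a\|^2\ge r/2$. Since $b_a$ is real, \eqref{eq:gap} also gives $|y_a-\bar y_a|=O(\eps)$. As $\bar y_a$ is an atom, $y_a=\bar y_a$ by Lemma~\ref{lem:newton}.

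By Theorem~\ref{thm:atom}, $\sum_a\varphi_a(l)^2\le2m$. Each line through $l$ contributes at least $1/4$ to this sum, so there are at most $8m$ of them. The same theorem gives
\[|X\gamma|^2\le2\sum_a(\varphi_a\cdot\gamma)^2,\qquad
\sum_a\bigl((\varphi_a^3-\varphi_a)\cdot\gamma\bigr)^2\le2|Y\gamma|^2\le2m^3\|\gamma\|^2.\]
If a real number $t$ rounds to $b$, then $|t^3-b|\le10|t|\,|t^3-t|$. So by Cauchy--Schwarz,
\[\sum_a\bigl((\varphi_a^3-b_a)\cdot\gamma\bigr)^2\le100\sum_a\|\varphi_a^3-\varphi_a\|^2\sum_l\varphi_a(l)^2\gamma(l)^2=O(m^4)\|\gamma\|^2.\]
These three inequalities imply \eqref{eq:span}.
\end{proof}

The next step shows that each line is nearly a clique, positive after switching. We work with its centroid
\[e_a=\frac1{|C_a|}\sum_{l\in C_a}b_a(l)x_l.\]

\begin{proposition}\label{prop:line}
For every $a$ and every vertex $j$:
\begin{enumerate}
\item $G_{lj}=b_a(l)b_a(j)$ for all but at most $12m^2$ vertices $l\in C_a\setminus\{j\}$;
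\item $\ip{e_a}{x_j}=b_a(j)+O(m^2/r)$;
\item $|e_a-y_a|^2=O(m^3/r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Drop the index $a$, and put $s=|C|$ and $u_l=b(l)x_l-e$ for $l\in C$. The \emph{norm of a family} of vectors indexed by $C$ will mean the operator norm of the matrix with those columns.

\emph{Step 1: $|e-y|=O(\eps)$, and the family $(u_l)$ has norm $O(m^{3/2})$.}
Let $M=[y,y,\cdot\,]$. Then $y^*M^*=y^*$, and $M^*=yy^*+O(\eps)$ by Lemma~\ref{lem:local}. So $M^*$ is a strict contraction of the affine hyperplane $\ip y\cdot=1$. Its fixed point $d$ there satisfies $d=y+O(\eps)$.

Put $f_l=x_l-\varphi(l)d$, which lies in $y^\perp$. Contracting the columns of $Y$ with $y\ot y$ gives a family $p_l=\varphi(l)^2x_l-M^*x_l$ of norm $O(m^{3/2})$. Moreover
\[\varphi(l)^2f_l=M^*f_l+p_l+\bigl(\varphi(l)-\varphi(l)^3\bigr)d.\]
Since $\varphi(l)^2\ge1/4$ on $C$, the norm $\beta$ of $(f_l)$ satisfies $\beta/4\le O(\eps)\beta+O(m^{3/2})$. Thus $\beta=O(m^{3/2})$. By Lemma~\ref{lem:round}, the family
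\[b(l)x_l-d=b(l)f_l+\bigl(b(l)\varphi(l)-1\bigr)d\]
also has norm $O(m^{3/2})$. Its mean $e-d$ has length $O(m^{3/2}/\sqrt s)=O(\eps)$. Subtracting the mean does not increase the norm, and produces $(u_l)$.

\emph{Step 2: rounding $\ip e{x_j}$.}
Let $\sigma(j)$ be an element of $\{0,\pm1\}$ nearest to $\ip e{x_j}$. Call $l\in C\setminus\{j\}$ \emph{exceptional for $j$} if $b(l)G_{lj}\ne\sigma(j)$. For such $l$,
\[|\ip{u_l}{x_j}|=|b(l)G_{lj}-\ip e{x_j}|\ge1/2.\]
Let $h$ be $m$ plus the maximum, over $j$, of the number of vertices exceptional for $j$. Step 1 gives $\sum_l\ip{u_l}{x_j}^2=O(m^4)$, so $h=O(m^4)$. Averaging $b(l)G_{lj}$ over $C$ gives
\begin{equation}\label{eq:sigma}
\ip e{x_j}=\sigma(j)+O(h/r).
\end{equation}

Step 1 also gives $\sum_l\ip{u_l}e^2=O(m^3)$. Here $\ip{u_l}e=b(l)\sigma(l)-1+O(\eps)$, so $\sigma(l)=b(l)$ for all but $O(m^3)$ vertices $l\in C$. Put $\alpha=b/s$ and $\tau=(h+m^3)/r$. Then
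\[|e|^2=\frac1s\sum_lb(l)\ip e{x_l}=1+O(\tau),\qquad
\ip{e^{\ot3}}{X_3\alpha}=\frac1s\sum_lb(l)\ip e{x_l}^3=1+O(\tau).\]
By \eqref{eq:power}, $|X_3\alpha|^2=1+O(\tau)$ as well. Hence $|e^{\ot3}-X_3\alpha|^2=O(\tau)$. Applying $\mu$ gives $|[e,e,e]-e|^2=O(\tau)$, and Lemma~\ref{lem:newton} yields
\begin{equation}\label{eq:ey}
|e-y|^2=O\bigl((h+m^3)/r\bigr).
\end{equation}
Since $h=O(m^4)$ and $|x_j|^2=m$, it follows that $\varphi(j)=\sigma(j)+O(\eps)$ for every $j$. Therefore $\sigma=b$.

\emph{Step 3: reducing $h$.}
For $l,l'\in C$ we now have
\[\ip{u_l}{u_{l'}}=b(l)b(l')G_{ll'}-1+O(m^4/r).\]
This is at most $m$ if $l=l'$, and at most $O(m^4/r)$ otherwise. Suppose that $t=\lfloor12m^2\rfloor+1$ vertices are exceptional for $j$, and consider the Gram matrix of the corresponding $u_l$. Its positive entries sum to at most $mt+O(t^2m^4/r)\le\frac32mt$. The sum of all its entries is nonnegative, so their absolute values sum to at most $3mt$. With a suitable choice of signs,
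\[t/2\le\Bigl\langle\sum\pm u_l,\,x_j\Bigr\rangle\le\sqrt{3mt}\,\sqrt m.\]
This says that $t\le12m^2$, a contradiction. So (1) holds and $h=O(m^2)$. Now \eqref{eq:sigma} and \eqref{eq:ey} give (2) and (3).
\end{proof}

\begin{lemma}\label{lem:meet}
If $a\ne a'$, then $|C_a\cap C_{a'}|\le50m^2$. For all $a,a'$ we have $\ip{e_a}{e_{a'}}=\delta_{aa'}+O(m^2/r)$.
\end{lemma}

\begin{proof}
If the intersection were larger, more than $24m^2+1$ of its vertices $l$ would have the same value $\kappa=b_a(l)b_{a'}(l)$. For any vertex $j$, Proposition~\ref{prop:line}(1) provides one of them with
\[b_a(l)b_a(j)=G_{lj}=b_{a'}(l)b_{a'}(j).\]
Thus $b_{a'}=\kappa b_a$ and $e_{a'}=\kappa e_a$. By Proposition~\ref{prop:line}(3), this contradicts $\ip{y_a}{y_{a'}}=O(\eps)$. For the second claim, multiply Proposition~\ref{prop:line}(2) by $b_{a'}(j)$ and average over $j\in C_{a'}$.
\end{proof}

\subsection{Exactness and uniqueness}

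\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $R=G-B^TB$, and for each vertex $i$ define
\[z_i=x_i-\sum_ab_a(i)e_a,\qquad w_i=x_i-\sum_ab_a(i)y_a.\]
Each sum has at most $8m$ nonzero terms. Proposition~\ref{prop:line} and Lemma~\ref{lem:meet} therefore give
\begin{equation}\label{eq:zw}
\ip{z_i}{z_j}=R_{ij}+O(m^4/r),\qquad |z_i-w_i|=O(\eps).
\end{equation}

We claim that $|w_i|=O(\eps)$. Let $\gamma$ be the $i$th column of $R$. For $l\in C_a$,
\[\gamma(l)=\bigl(G_{li}-b_a(l)b_a(i)\bigr)-\sum_{a'\ne a}b_{a'}(l)b_{a'}(i).\]
By Proposition~\ref{prop:line}(1) and Lemma~\ref{lem:meet}, this is nonzero for only $O(m^3)$ vertices $l\in C_a$. So by Cauchy--Schwarz,
\[\|B\gamma\|^2\le O(m^3)\sum_a\sum_{l\in C_a}\gamma(l)^2=O(m^4)\|\gamma\|^2,\]
and \eqref{eq:span} gives $|X\gamma|=O(m^2)\|\gamma\|$.

Let $\psi=\varphi_{w_i}$. Then $\psi-\gamma=\sum_ab_a(i)(b_a-\varphi_a)$ has norm $O(m^{5/2})$. Also $|w_i|\le\|\psi\|/\sqrt r$ by \eqref{eq:gap}. Hence
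\[\|\psi\|^2=\ip{X\gamma}{w_i}+(\psi-\gamma)\cdot\psi\le\bigl(O(\eps)\|\gamma\|+O(m^{5/2})\bigr)\|\psi\|.\]
Since $\|\gamma\|\le\|\psi\|+O(m^{5/2})$, we conclude that $\|\psi\|=O(m^{5/2})$. The claim follows.

Now \eqref{eq:zw} shows that every entry of $R$ is $O(\eps^2)$, and so is less than $1/2$ in absolute value. The off-diagonal entries are integers, and the diagonal entries lie in $m+\mathbb Z$. Hence $R$ is a scalar matrix. Counting incidences gives $vr/2\le8mn$, so $v<n$. Thus $G$ and $B^TB$ both have smallest eigenvalue $0$, which forces $R=0$. The signed graph is geometric.

For uniqueness, let $b$ be a row of any signed incidence matrix $B'$. Since $(b\cdot\alpha)^2\le|X\alpha|^2$ for all real $\alpha$, we have $b=\varphi_y$ for a real $y$ with $0<|y|\le1$. The identity $b^3=b$ says that $y^{\ot3}-\Delta y$ is orthogonal to the image of $X_3$, which contains $\Delta y$. So $|\Delta y|\le|y|^3$ and $[y,y,y]=\mu\Delta y$. By Lemma~\ref{lem:mu},
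\[|y|=1-O(m^3/r),\qquad [y,y,y]=y+O(m^3/r).\]
By Lemma~\ref{lem:newton}, $y$ is within $O(m^3/r)$ of some $\pm y_a$, and therefore $b=\pm b_a$. If $\pm b$ occurred twice in $B'$, we would have $2(b\cdot\alpha)^2\le|X\alpha|^2$ and $|y|^2\le1/2$, which is false. So, up to sign, the rows of $B'$ are distinct rows of $B$. Both matrices have $mn$ nonzero entries, so every row of $B$ occurs.
\end{proof}

For ordinary graphs the signs disappear from the conclusion.

\begin{corollary}
Suppose that an unsigned graph satisfies the hypothesis of Theorem~\ref{thm:gap}. Then its edges can be partitioned into cliques so that every vertex is in exactly $m$ of them.
\end{corollary}

\begin{proof}
If $b_a(j)=1$ and $b_a(j')=-1$, Proposition~\ref{prop:line}(1) gives a vertex $l$ with $G_{lj}=-G_{lj'}\ne0$. This is impossible, since $G$ has no negative entry. So we may take $B$ to be a $\{0,1\}$-matrix, and its lines are the required cliques.
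\end{proof}

\section{Signed Graphs with Two Eigenvalues}
\label{sec:two}

Suppose that the distinct eigenvalues are $\theta$ and $-m$. Then $G^2=(\theta+m)G$, and the diagonal of this identity shows that the underlying graph is regular of degree $m\theta$.

\subsection{Structure in large degree}

\begin{theorem}\label{thm:two}
Let $m>1$ and $\theta\ge Km^5$. A signed graph with distinct eigenvalues $\theta$ and $-m$ exists if and only if $m$ and $\theta$ are integers. These signed graphs correspond bijectively, by $A=B^TB-mI$, to the $\{0,\pm1\}$-matrices $B$ without zero rows, taken up to permuting and negating rows, such that:
\begin{itemize}
\item each column has $m$ nonzero entries;
\item distinct columns have inner product $0$ or $\pm1$;
\item $(BB^T)^2=(\theta+m)BB^T$.
\end{itemize}
Moreover, two lines share at most $2(m-1)$ vertices, every line has between $\theta+m-(m-1)^2$ and $\theta+m$ vertices, and
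\[n\ge\frac{\bigl(\theta+m-(m-1)^2\bigr)^2}{2m}.\]
\end{theorem}

\begin{proof}
The matrices $B^TB$ and $BB^T$ have the same nonzero eigenvalues. So the three conditions give a signed graph with eigenvalues in $\{\theta,-m\}$, and both occur because the trace is $0$. The converse and the uniqueness follow from Theorem~\ref{thm:gap}. Then $m$ is an integer, and so is $\theta$, being an algebraic integer with $m\theta\in\mathbb Z$. Example~\ref{ex:cube} gives existence.

Fix $a\ne a'$ and a sign $\kappa$, and suppose that $t$ columns $l$ have $B_{al}B_{a'l}=\kappa$. Negate some of them so that $B_{al}=1$, and delete rows $a$ and $a'$. The resulting $t$ vectors have squared length $m-2$ and pairwise inner products at most $-1$. Their sum has nonnegative squared length, so $t\le m-1$. Thus $|C_a\cap C_{a'}|\le2(m-1)$ and $|(BB^T)_{aa'}|\le m-1$.

With $s=|C_a|$, we have $\sum_{a'\ne a}|C_a\cap C_{a'}|=(m-1)s$. The diagonal of the third condition now gives
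\[0\le s(\theta+m-s)=\sum_{a'\ne a}(BB^T)_{aa'}^2\le(m-1)^2s,\]
which bounds $s$ as claimed. The same count shows that there are at least $s/2$ lines. The bound on $n$ follows from $mn=\sum_a|C_a|$.
\end{proof}

In particular, a signed graph with two eigenvalues that is not geometric has degree less than $Km^6$.

\subsection{The size of the threshold}

\begin{lemma}\label{lem:non}
Suppose that a geometric signed graph has distinct eigenvalues $\theta$ and $-m<-1$, and that $\theta$ has multiplicity $d$. Then $\theta+1\le2d$.
\end{lemma}

\begin{proof}
The $m\theta$ neighbors of a vertex lie on the $m$ lines through it, so some line has at least $\theta+1$ vertices. Negate columns of $B$ to make this row nonnegative, and then delete the row. The columns indexed by the line become nonzero vectors with pairwise nonpositive inner products, in a space of dimension at most $d$. There can be at most $2d$ such vectors.
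\end{proof}

The following family uses the standard construction of orthogonal bases from quadratic forms, as in \cite{CCKS}.

\begin{proposition}\label{prop:four}
For every power of two $q\ge4$, there is a signed graph on $q^6$ vertices with distinct eigenvalues $q^4-q$ and $-q$ that is not geometric. Hence Theorems~\ref{thm:gap} and~\ref{thm:two} fail for every exponent less than $4$.
\end{proposition}

\begin{proof}
Let $\chi\colon\gf_q\to\{\pm1\}$ be a nontrivial additive character. For $a,u\in\gf_q^3$ put
\[Q_a(\xi)=a_1\xi_2\xi_3+a_2\xi_1\xi_3+a_3\xi_1\xi_2,\qquad
x_{a,u}=\frac1q\bigl(\chi(Q_a(\xi)+u\cdot\xi)\bigr)_{\xi\in\gf_q^3}\in\re^{q^3}.\]
For fixed $a$, the $x_{a,u}$ form an orthogonal basis of vectors of squared length $q$.

If $c=a+a'\ne0$, the polar form of $Q_c$ is a nonzero alternating form on $\gf_q^3$, so its radical $U$ has $q$ elements. Writing $w=u+u'$, we get
\[\ip{x_{a,u}}{x_{a',u'}}^2=q^{-4}\cdot q^3\sum_{\xi\in U}\chi(Q_c(\xi)+w\cdot\xi)\in\{0,1\},\]
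because the summand is a character of $U$. So the Gram matrix of all the $x_{a,u}$ is $A+qI$ for a signed graph $A$. It comes from $q^3$ orthogonal bases, so its only nonzero eigenvalue is $q^4$, with multiplicity $q^3$. Since $q^4-q+1>2q^3$, Lemma~\ref{lem:non} applies.
\end{proof}

\begin{example}\label{ex:leech}
A tight spherical $7$-design in dimension $d=3m^2-4$, with $m\ge2$, consists of $\binom{d+2}3$ antipodal pairs. Vectors from different pairs have inner product $0$ or $\pm1/m$ \cite{DGS}. Choose one vector from each pair and scale by $\sqrt m$. The result is a tight frame, and gives a signed graph with two eigenvalues $\theta$ and $-m$, where
\[\theta+m=\tfrac12m(m^2-1)(3m^2-2).\]
By Lemma~\ref{lem:non} it is not geometric. For $m=2$ it comes from the roots of $E_8$, and $\theta=28$. For $m=3$ it comes from the $2300$ lines in $\re^{23}$ derived from the Leech lattice, and $\theta=297$.
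\end{example}

\section{Open Questions and Further Directions}
\label{sec:further}

We have not computed the constant $K$, and we have only located the best exponent in the interval $[4,5]$.

\begin{question}
Does Theorem~\ref{thm:gap} hold with $Km^4$ in place of $Km^5$?
\end{question}

By Example~\ref{ex:leech}, any threshold of order $o(m^5)$ would rule out tight spherical $7$-designs in all large dimensions. To our knowledge that is open; see \cite{BMV} for partial results.

The range $m\le\theta<Km^5$ is not covered by our results. It contains the Adinkras themselves, where $\theta=m=\sqrt N$, along with the bipartite signed graphs of all Hadamard matrices, so a description there would have to be of a different kind. In the range that is covered, Theorem~\ref{thm:two} turns the remaining existence problem into one of design theory.

\begin{question}
Given integers $m\ge3$ and $\theta\ge Km^5$, for which $n$ is there a matrix $B$ as in Theorem~\ref{thm:two}?
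\end{question}

Finally, the entries of a complex unit gain graph satisfy $t\bar tt=t$, which again produces an almost associative ternary product. The last step of our proof uses the discreteness of the entries, so a Gap Theorem for gain graphs would need a new argument at that point.

\end{document}
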